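\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}

\title[Prescribing Finsler boundary distances]
{A short proof of the Burago--Ivanov theorem
on boundary distances of Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C60, 53D25}
\keywords{Finsler metric, boundary distance, lens map,
generating function, reversibility}

\begin{document}

\begin{abstract}
Burago and Ivanov proved that any small change, away from the diagonal,
of the boundary distances of a simple Finsler disc can be produced by
a small change of the metric, and that reversibility can be retained.
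We give a short proof of their theorem. The new unit co-sphere bundle
is given by a formula, and its boundary distances are read off from one
identity between 1-forms. The formula treats the two ends of a geodesic
alike, so the reversible case needs no separate construction.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note gives a new proof of the main theorem of Burago and
Ivanov~\cite{BI}. We first explain the problem and the idea informally.
The exact statements come at the end of the section.

A Finsler metric on a disc assigns a distance $f(p,q)$ to each pair of
boundary points. Suppose that the metric is simple, which roughly means
that its geodesics behave like the chords of a Euclidean ball. The
theorem says that every function $\tilde f$ close to $f$, and equal to
$f$ near the diagonal, comes from a nearby metric. If the old metric is
reversible and $\tilde f$ is symmetric, the new metric can be taken
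reversible too. Burago and Ivanov deduced a similar statement for lens
maps and used it to obtain Finsler geodesic flows of positive metric
entropy close to that of the round $S^4$.

The proof in \cite{BI} builds on the enveloping functions of
Ivanov~\cite{Iv} and has two stages. In the first, each function
$\tilde f(p,\cdot)$ is extended inwards by a maximum formula. One shows
that the extension is a smooth solution of the eikonal equation away
from $p$, patches it with the old distance function near $p$ and again
deep inside the disc, and recovers a metric from the resulting family of
functions. The points $p$ and $q$ play different roles, and
reversibility is lost. The second stage restores it by induction. The
perturbation is cut into pieces of small support, and for each piece the
first stage is applied and its result is symmetrized. This requires a
locality property of the first stage, and control of that stage as the
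base metric varies.

We use a single step instead. Let $\chi(t)$ be a cut-off function which
drops from $1$ to $0$ in a short time, and put
$$
 w(p,q,t)=f(p,q)+\chi(t)\bigl(\tilde f(p,q)-f(p,q)\bigr)-2t .
$$
Think of $w$ as the length that should remain of a chord after a piece
of length $t$ is removed at each end. The partial derivatives of $w$
determine two co-vectors, $A(p,q,t)$ near the entrance and $B(p,q,t)$
near the exit, such that
$$
 B^*\lambda-A^*\lambda=dw
$$
for the canonical 1-form $\lambda$. We declare these co-vectors to be of
unit length. The differential of this identity identifies the new
geodesics, and its integral gives their lengths. In the reversible case,
reversing the direction of motion just interchanges $A$ and~$B$.

Multiplying a perturbation of a generating function by a cut-off in time
is a classical way to include a symplectic map in a Hamiltonian flow.
It goes back at least to Douady~\cite{Do}; see Bessa and Lopes
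Dias~\cite{BL} for Poincar\'e maps and Gol\'e~\cite{Go} for a related
interpolation of twist maps. Producing Finsler metrics by moving the
unit co-sphere bundle is also familiar, see e.g.~\cite{CS}. A symplectic
route to the entropy application was suggested by Polterovich, as
recorded in~\cite{BI}. Later Burago, Chen and Ivanov~\cite{BCI} realized
local perturbations of Poincar\'e maps of general Hamiltonian flows by
means of Lagrangian foliations. A recent preprint of Clarke~\cite{Cl}
treats Riemannian metrics near the round $S^2$ with the Nash--Moser
theorem. What we add is the two-ended form \eqref{e:AB} of the
interpolation. It is global in the space of chords, prescribes their
lengths exactly, and respects reversibility. None of the results just
mentioned is used in our proof.

\subsection*{Boundary distance}
Let $D$ be the closed $n$-disc, $n\ge2$, let $S=\pd D$, and let $\Delta$
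be the diagonal of $S\times S$. A \textit{Finsler metric} is a function
$\phi\colon TD\to[0,\infty)$, positively homogeneous of degree one, such
that off the zero section $\phi$ is smooth and positive and the
fiberwise Hessian of $\phi^2$ is positive definite. It is
\textit{reversible} if $\phi(-v)=\phi(v)$ for all~$v$. Convergence of
metrics means $C^\infty$ convergence on compact sets disjoint from the
zero section. For $p,q\in S$, the \textit{boundary distance}
$bd_\phi(p,q)$ is the infimum of the lengths of paths in $D$ from $p$
to~$q$.

Following \cite{BI}, we call $\phi$ \textit{simple} if
\begin{enumerate}
\item from any point of $D$ to any other there is exactly one geodesic;
\item this geodesic is a smooth function of the two points;
\item a geodesic can meet $S$ only at its endpoints.
\end{enumerate}

\begin{theorem}[Burago--Ivanov]
\label{t:main}
Let $\phi$ be a simple metric on $D$, put $f=bd_\phi$, and fix a
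neighborhood $U_0$ of $\Delta$. Let $\tilde f=f+u$, where
$u\in C^\infty(S\times S)$ vanishes on $U_0$. If $u$ is small enough in
$C^\infty$, then $\tilde f=bd_{\tilde\phi}$ for a simple metric
$\tilde\phi$ that equals $\phi$ near~$S$.

One can arrange that $\tilde\phi\to\phi$ as $u\to0$ in $C^\infty$, and
that $\tilde\phi$ is reversible whenever $\phi$ is reversible and
$\tilde f$ is symmetric.
\end{theorem}

\subsection*{Lens map}
The Legendre transform identifies unit vectors with unit co-vectors. Let
$U^*_\inn$ and $U^*_\out$ consist of the unit co-vectors over $S$ whose
vectors point strictly inwards and strictly outwards, respectively. The
\textit{dual lens map} $\sigma\colon U^*_\inn\to U^*_\out$ of a simple
metric takes the co-vector with which a geodesic enters $D$ to the one
with which it leaves. It is symplectic for the restrictions of the
canonical 2-form of $T^*D$. Applications to dynamics use
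Theorem~\ref{t:main} through the following consequence. For completeness
we recall its derivation, due to \cite{BI}, in Section~\ref{sec:lens}.

\begin{theorem}[Burago--Ivanov]
\label{t:lens}
Let $n\ge3$, let $\sigma$ be the dual lens map of a simple metric $\phi$
on $D$, and fix a set $W\subset U^*_\inn$ with compact complement. If a
symplectic map $\tilde\sigma\colon U^*_\inn\to U^*_\out$ equals $\sigma$
on $W$ and is close enough to $\sigma$ in $C^\infty$, then it is the
dual lens map of a simple metric $\tilde\phi$ that equals $\phi$
near~$S$.

One can arrange that $\tilde\phi\to\phi$ as $\tilde\sigma\to\sigma$, and
that $\tilde\phi$ is reversible whenever $\phi$ is reversible and
$\tilde\sigma(-\tilde\sigma(\alpha))=-\alpha$ for all~$\alpha$.
\end{theorem}

\section{Preliminaries}
\label{sec:prelim}

This section fixes notation and recalls standard facts; see \cite{BCS}
for basic Finsler geometry. Let $\phi$ be simple and $f=bd_\phi$. By
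(1) and (2) the exponential maps have smooth inverses, so geodesics have
no conjugate points and, by the Gauss lemma, minimize length. They are
also transverse to $S$. Indeed, the initial velocities of the geodesics
from $p\in S$ to interior points form an open set of unit vectors, none
of which points outwards, so all of them point strictly inwards. The
same reasoning applies to geodesics ending at~$p$.

Let $H\colon T^*D\to\R$ be the norm dual to $\phi$, let
$\Sigma=\{H=1\}$, and let $\lambda=\sum\xi_i\,dx_i$ be the canonical
1-form. The geodesic flow $g^t$ on $\Sigma$ is the Hamiltonian flow
of~$H$. Its generator $X$ spans the kernel of $d\lambda|_\Sigma$ and
satisfies $\lambda(X)=1$. This has two consequences, valid for every
Finsler metric. First:
\begin{itemize}
\item[$(*)$] A curve in $\Sigma$ which is tangent to the kernel of
$d\lambda|_\Sigma$, and on whose velocity $\lambda$ is positive, is a
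reparametrized orbit. It projects to a geodesic whose length is the
integral of $\lambda$ over the curve.
\end{itemize}
Second, $g^t$ preserves $\lambda|_\Sigma$. So if $a$ is a smooth map from
some manifold to $\Sigma$ and $\tau$ is a smooth function on that
manifold, then
\begin{equation}
\label{e:flow}
 (g^\tau a)^*\lambda=a^*\lambda+d\tau
\end{equation}
whenever the map $g^\tau a\colon y\mapsto g^{\tau(y)}(a(y))$ is defined.

Let $Y\subset T^*S$ be the open set of restrictions to $TS$ of
co-vectors with $H<1$. The extensions of a co-vector $\eta\in Y$ at $p$
to $T_pD$ form a line in $T_p^*D$, which crosses $\Sigma$ transversally
at two points. The derivative of $H$ along this line is the normal
component of the corresponding velocity, and it has opposite signs at
the two points. We denote them by $\eta^\inn\in U^*_\inn$ and
$\eta^\out\in U^*_\out$. The maps $\eta\mapsto\eta^\inn$ and
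$\eta\mapsto\eta^\out$ are diffeomorphisms of $Y$ onto $U^*_\inn$ and
$U^*_\out$.

For distinct $p,q\in S$ and $0\le t\le f(p,q)$, let
$\Gamma(p,q,t)\in\Sigma$ be the co-vector at time $t$ of the unit speed
geodesic from $p$ to~$q$. The map $\Gamma$ is a diffeomorphism onto an
open subset of $\Sigma$, which omits only the directions tangent to~$S$.
Its inverse follows an orbit both ways to the boundary, and is smooth by
transversality. Apply \eqref{e:flow} with $a=\Gamma(\cdot,\cdot,0)$ and
$\tau=f$, and separate the terms in $dp$ and $dq$. The result is the
first variation formula
\begin{equation}
\label{e:firstvar}
 \Gamma(p,q,0)=(-d_pf)^\inn,\qquad
 \Gamma(p,q,f(p,q))=(d_qf)^\out ,
\end{equation}
where $d_p$ and $d_q$ are the differentials in the first and second
variable.

We also need the well-known fact that simplicity is an open condition.
It is taken for granted in \cite{BI}, and we include a proof only for
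completeness.

\begin{lemma}
\label{l:open}
Let $C\subset D\setminus S$ be compact. Every Finsler metric $\psi$ that
equals $\phi$ over $D\setminus C$ and is close enough to $\phi$ is
simple.
\end{lemma}

\begin{proof}
Condition (3) holds because the two metrics have the same geodesics
near~$S$. Extend $\phi$ to a closed $n$-manifold $M\supset D$, and
extend $\psi$ by~$\phi$. For $v\in T_xM$ put
$E_\psi(v)=(x,\exp^\psi_xv)$. Let $\Omega_\psi$ be the closed set of all
$v$ such that $\exp_x^\psi(tv)\in D$ for $0\le t\le1$. The map $E_\psi$
is smooth off the zero section. Since geodesic sprays are homogeneous of
degree two, it is $C^1$ everywhere and tends to $E_\phi$ locally in
$C^1$ as $\psi\to\phi$.

On the compact set $\Omega_\phi$ the map $E_\phi$ is injective and has
invertible derivative. Hence $E_\psi$ has these two properties on a
fixed compact neighborhood $N$ of $\Omega_\phi$, for all $\psi$
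near~$\phi$. Moreover $\Omega_\psi\subset N$ for $\psi$ near~$\phi$.
Otherwise, as $\Omega_\psi$ is fiberwise star-shaped, there would be
$\psi_k\to\phi$ and $v_k\in\Omega_{\psi_k}\cap\pd N$, with a limit point
in the empty set $\Omega_\phi\cap\pd N$. So a $\psi$-geodesic in $D$ is
determined by its endpoints and depends smoothly on them. Finally,
$E_\psi(\Omega_\psi)$ is compact, and its intersection with the
connected set $(D\setminus S)^2$ is nonempty and, by (3), open.
Therefore $E_\psi(\Omega_\psi)=D\times D$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
\label{sec:main}

We may take $U_0$ open, so that $K=(S\times S)\setminus U_0$ is compact.
Fix $\delta>0$ such that the open set $O=\{f>2\delta\}$ contains $K$,
and a smooth function $\chi$ with $\chi(t)=1$ for $t\le\delta/3$ and
$\chi(t)=0$ for $t\ge2\delta/3$. These choices do not depend on $u$,
which is assumed small throughout. All limits are in $C^\infty$ as
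$u\to0$.

On $P=O\times[0,\delta]$ define functions
$$
 w(p,q,t)=f(p,q)+\chi(t)u(p,q)-2t,\qquad
 r=-\tfrac12\,\pd_tw=1-\tfrac12\,\chi'u,
$$
and maps $A,B\colon P\to T^*D$,
\begin{equation}
\label{e:AB}
 A=r\cdot g^{t}\bigl((-d_pw/r)^\inn\bigr),\qquad
 B=r\cdot g^{-t}\bigl((d_qw/r)^\out\bigr).
\end{equation}
By \eqref{e:firstvar}, for $u=0$ these maps are
$$
 A_0(p,q,t)=\Gamma(p,q,t),\qquad B_0(p,q,t)=\Gamma(p,q,f(p,q)-t).
$$
They embed $P$ in $\Sigma$, with disjoint images since $f>2\delta$
on~$O$.

For any $u$ we have $A=A_0$ and $B=B_0$ outside the compact set
$Q=K\times[0,2\delta/3]$. On $Q$ we have $r\to1$, $d_pw\to d_pf$ and
$d_qw\to d_qf$. So for small $u$ the co-vectors $-d_pw/r$ and $d_qw/r$
lie in $Y$, and the chords they determine are longer than~$\delta$. Thus
$A$ and $B$ are well defined, and $A\to A_0$, $B\to B_0$.

\begin{lemma}
\label{l:key}
$B^*\lambda-A^*\lambda=dw$.
\end{lemma}

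\begin{proof}
The co-vector $a=(-d_pw/r)^\inn$ is based at $p$, which varies in $S$.
Hence $a^*\lambda=-d_pw/r$. As $\lambda$ is linear in the co-vector,
\eqref{e:flow} gives
$$
 A^*\lambda=r\,(a^*\lambda+dt)=-d_pw+r\,dt .
$$
In the same way $B^*\lambda=d_qw-r\,dt$. Subtract and use $-2r=\pd_tw$.
\end{proof}

Define $J\colon\Sigma\to T^*D$ by $J\circ A_0=A$, $J\circ B_0=B$, and
$J(\xi)=\xi$ for all other~$\xi$. It differs from the inclusion only on
the compact set $Z=A_0(Q)\cup B_0(Q)$, of which $A_0(P)\cup B_0(P)$ is a
neighborhood in~$\Sigma$. Hence $J$ is smooth and tends to the
inclusion.

\begin{lemma}
\label{l:metric}
The map $J$ is an embedding, and $\tilde\Sigma=J(\Sigma)$ is the unit
co-sphere bundle of a simple metric $\tilde\phi$. This metric equals
$\phi$ near $S$ and tends to~$\phi$. It is reversible if $\phi$ is
reversible and $\tilde f$ is symmetric.
\end{lemma}

\begin{proof}
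The radial projection $j=J/(H\circ J)\colon\Sigma\to\Sigma$ tends to the
identity. It maps $\pd\Sigma$ to $\pd\Sigma$, because $A(p,q,0)$ and
$B(p,q,0)$ are based at $p$ and~$q$. A self-map of a compact manifold
which is $C^1$-close to the identity and sends the boundary to the
boundary is a diffeomorphism. So $j$ is a diffeomorphism, $J$ is an
embedding, and
$$
 \tilde\Sigma=\{\rho(\xi)\,\xi:\xi\in\Sigma\},
 \qquad\text{where }\rho=H\circ J\circ j^{-1}\to1 .
$$
The positively homogeneous function $\tilde H$ that equals $1$ on
$\tilde\Sigma$ therefore tends to~$H$. For small $u$ the fiberwise
Hessian of $\tilde H^2$ is positive definite, so $\tilde H$ is dual to a
Finsler metric $\tilde\phi$, and $\tilde\phi\to\phi$.

We have $H\circ A=H\circ B=r$, and $r=1$ outside
$Q'=K\times[\delta/3,2\delta/3]$. Hence
$\tilde\Sigma\setminus\Sigma\subset A(Q')\cup B(Q')$. The base points of
$A_0(Q')\cup B_0(Q')$ form a compact subset of $D\setminus S$. Let
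$C\subset D\setminus S$ be a compact neighborhood of this subset. For
small $u$ we get $\tilde\phi=\phi$ over $D\setminus C$, and $\tilde\phi$
is simple by Lemma~\ref{l:open}.

If $\phi$ is reversible, then $g^t(-\xi)=-g^{-t}(\xi)$ and
$(-\eta)^\inn=-\eta^\out$. If also $\tilde f$ is symmetric, then $O$,
$w$ and $r$ are symmetric in $p$ and $q$, and \eqref{e:AB} gives
$$
 A(q,p,t)=-B(p,q,t).
$$
The same holds for $A_0$ and $B_0$. Thus $J(-\xi)=-J(\xi)$, so
$\tilde\Sigma=-\tilde\Sigma$ and $\tilde\phi$ is reversible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Geodesics of the simple metric $\tilde\phi$ minimize length. So it
remains to find, for distinct $p,q\in S$, a $\tilde\phi$-geodesic from
$p$ to $q$ of length $\tilde f(p,q)$. Since $J$ is the inclusion on the
open set $\Sigma\setminus Z$, by $(*)$ an orbit segment of the old flow
which avoids $Z$ is an orbit segment of the new one, of the same length.
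This settles the case $(p,q)\notin O$, where the whole orbit
$\Gamma(p,q,\cdot)$ avoids $Z$ and $\tilde f(p,q)=f(p,q)$.

Let $(p,q)\in O$. The maps $A=J\circ A_0$ and $B=J\circ B_0$ embed $P$
in $\tilde\Sigma$ with codimension zero, and $A^*d\lambda=B^*d\lambda$
by Lemma~\ref{l:key}. Hence they pull the kernel of
$d\lambda|_{\tilde\Sigma}$ back to \emph{the same} line field on~$P$.
For $u=0$ this field is spanned by $\pd_t$, and $A_0^*\lambda(\pd_t)=1$,
$B_0^*\lambda(\pd_t)=-1$. So for small $u$ it is spanned by a vector
field $V$, equal to $\pd_t$ outside the compact set $Q$, such that
$$
 dt(V)=1,\qquad A^*\lambda(V)>0>B^*\lambda(V).
$$
The integral curve $c$ of $V$ starting at $(p,q,0)$ therefore reaches a
point $(p',q',\delta)$ of~$P$. Consider three arcs in $\tilde\Sigma$:
\begin{itemize}
\item $A\circ c$, from $A(p,q,0)$ to $A_0(p',q',\delta)$;
\item the old orbit segment $\Gamma(p',q',t)$,
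$\delta\le t\le f(p',q')-\delta$, which avoids~$Z$;
\item $B\circ c$ run backwards, from $B_0(p',q',\delta)$ to $B(p,q,0)$.
\end{itemize}
By $(*)$ each is an orbit segment of the new flow, and each begins where
the previous one ends. Together they project to a $\tilde\phi$-geodesic
from $p$ to~$q$. The middle arc has length
$f(p',q')-2\delta=w(p',q',\delta)$. By $(*)$ and Lemma~\ref{l:key}, the
total length is
\[
 w(p',q',\delta)+\int_c(A^*\lambda-B^*\lambda)
 =w(p',q',\delta)-\int_c dw=w(p,q,0),
\]
and $w(p,q,0)=\tilde f(p,q)$.
\end{proof}

\begin{remark}
The construction is local in the space of chords. If $u$ vanishes near
$(p,q)$, then $J$ is the inclusion near the orbit $\Gamma(p,q,\cdot)$,
and the two geodesic flows agree there.
\end{remark}

\section{Proof of Theorem \ref{t:lens}}
\label{sec:lens}

We condense the argument of \cite[Section~4]{BI}. Let
$\pi\colon T^*D\to D$ be the projection. The map
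$\alpha\mapsto(\pi(\alpha),\pi(\sigma(\alpha)))$ is a diffeomorphism of
$U^*_\inn$ onto $(S\times S)\setminus\Delta$. Replacing $\sigma$ by
$\tilde\sigma$ changes it slightly on a fixed compact set, so it remains
a diffeomorphism. Let $a$ be the inverse of the new map, and put
$b=\tilde\sigma\circ a$. Then $a(p,q)$ is based at $p$ and $b(p,q)$
at~$q$.

The 1-form $\mu=b^*\lambda-a^*\lambda$ is closed because $\tilde\sigma$
is symplectic. For $\tilde\sigma=\sigma$ it equals $df$ by
\eqref{e:firstvar}. In general $\mu=df$ on $U_0\setminus\Delta$, where
$U_0$ is a connected neighborhood of $\Delta$ depending only on $\phi$
and~$W$. So $\mu-df$ extends by zero to a closed form on $S\times S$,
which is simply connected since $n\ge3$. Hence $\mu-df=du$ for a smooth
function $u$ vanishing on $U_0$, and $u\to0$ as $\tilde\sigma\to\sigma$.

Let $\tilde\phi$ be the metric that Theorem~\ref{t:main} gives for
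$\tilde f=f+u$. The equality $d\tilde f=b^*\lambda-a^*\lambda$ says that
$$
 a=(-d_p\tilde f)^\inn,\qquad b=(d_q\tilde f)^\out .
$$
The superscripts have the same meaning for $\phi$ and $\tilde\phi$,
since the metrics agree near~$S$. By \eqref{e:firstvar} for
$\tilde\phi$, the $\tilde\phi$-geodesic from $p$ to $q$ enters with
co-vector $a(p,q)$ and leaves with co-vector $b(p,q)$. So the dual lens
map of $\tilde\phi$ is $b\circ a^{-1}=\tilde\sigma$.

Finally, let $\phi$ be reversible and
$\tilde\sigma(-\tilde\sigma(\alpha))=-\alpha$ for all~$\alpha$. Then
$a(q,p)=-b(p,q)$, so $\mu$ is invariant under interchanging $p$
and~$q$, as is $df$. Thus $u(p,q)-u(q,p)$ is constant, and it vanishes
on~$\Delta$. Hence $\tilde f$ is symmetric and $\tilde\phi$ is
reversible. \qed

\end{document}
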